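\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\grd}{Gr_d}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vi}{\vskip 0.1in \noindent}

\begin{document}

\title[Doubling graphs and thin walls]{Doubling graphs and thin walls. \\ A short proof of distributed strong almost finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Elek's theorem that $D$-doubling graphs form a distributed strongly almost finite class. The proof works on a single scale. Each point of a net lists the radii at which its spheres are small, and the $t$-th partition is cut out using the $t$-th radius on every list. The diameter of the tiles and the number of partitions are both $O(D^8/\eps)$, which is the optimal order in $\eps$.
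\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and basic definitions}

Informally, a graph is almost finite if it can be cut into tiles of bounded diameter, each with a small boundary. It is strongly almost finite if this can be done in several ways, so that every vertex is usually in the interior of its tile. The main technical result of Elek's paper on qualitative graph limits \cite[Theorem 10]{Elek} says that on doubling graphs such tilings exist and can be computed by constant-time distributed algorithms. In that paper it is applied to \'etale groupoids and their $C^*$-algebras, to spectral convergence and to the weighted independent set problem. Our aim is to prove this theorem by one explicit construction and a few lines of counting (Theorem \ref{main}). No outside result is used.

\subsection{Distributed strong almost finiteness}
Fix an integer $d>0$, and let $\grd$ be the class of countable graphs with all degrees at most $d$. For $G\in\grd$, we write $d_G$ for the path distance and $B_r(x)=\{y\,\mid\, d_G(x,y)\leq r\}$. We use the following terminology from \cite{Elek}.
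\begin{itemize}
\item $G$ is {\bf $D$-doubling} if $|B_{2r}(x)|\leq D|B_r(x)|$ for all vertices $x$ and all integers $r\geq 1$.
\item The {\bf boundary} $\partial(H)$ of a set $H\subseteq V(G)$ consists of the vertices of $H$ that have a neighbour outside $H$.
\item A labeling $\phi:V(G)\to M$ is {\bf $s$-separating} if distinct vertices with equal labels are more than $s$ apart. The finite set $M$ is {\bf $(s,d)$-large} if no ball of radius $s$ in a graph of $\grd$ has more than $|M|$ vertices. In that case $s$-separating labelings exist, by greedy colouring.
\item An {\bf oracle} of radius $n$ is a rule that assigns to each vertex $x$ an element of a finite set $Q$, depending only on the isomorphism type of the rooted, $\phi$-labeled ball $B_n(x)$.
\end{itemize}
The next definition collects those of \cite[Section 7.2]{Elek}. As there, distances are measured in $G$, and tiles need not be connected.

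\begin{definition}\label{def}
A class $\cG\subseteq\grd$ is {\bf distributed strongly almost finite} if for every $\eps>0$ there are integers $N,K\geq 1$ and $n\geq s\geq 1$, an $(s,d)$-large set $M$, a finite set $Q$ and $N$ oracles of radius $n$ with the following property. Let $G\in\cG$, let $\phi:V(G)\to M$ be $s$-separating, and let $\psi_1,\dots,\psi_N:V(G)\to Q$ be the outputs of the oracles. Put
$$H^t_x=\{y\in B_K(x)\,\mid\,\psi_t(y)=\psi_t(x)\}\,.$$
Then for every vertex $x$,
\begin{enumerate}
\item if $\psi_t(y)=\psi_t(x)$, then $d_G(x,y)\leq K$ or $d_G(x,y)\geq 3K$;
\item $|\partial(H^t_x)|\leq\eps|H^t_x|$ for every $t$;
\item $x\in\partial(H^t_x)$ for at most $\eps N$ values of $t$.
\end{enumerate}
\end{definition}

\noindent
Condition (1) ensures that $\psi_t$ encodes a partition into the tiles $H^t_x$. The difficulty is to have (2) for every tile and (3) for every vertex.

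\subsection{Earlier proofs}
The proof in \cite[Section 8]{Elek} has three stages. Most of the graph is covered by disjoint balls taken from many rapidly decreasing scales. The uncovered vertices are then injected into these balls, following Downarowicz, Huczek and Zhang \cite{DHZ}. Finally, the centres and radii are varied on all the scales to obtain (3).

Tiling theorems are now known for much larger classes. Elek and Tim\'ar \cite[Proposition 7.1]{ET1} proved that graphs of subexponential growth are strongly almost finite, by way of Property A and the F\o lner property. For such graphs, Greb\'ik, Marks, Rozho\v{n} and Shinko \cite[Theorem B]{GMRS} obtained Borel F\o lner tilings by a local construction: they build a F\o lner layering by ball carving and then convert it into a tiling. Elek and Tim\'ar \cite{ET2} obtained Borel and clopen tilings under amenability assumptions, combining F\o lner packings with the comparison method of Glasner and Liu \cite{GL}. We treat only the doubling case, where no packing, layering or comparison turns out to be needed: all $N$ partitions can be written down directly.

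\subsection{Thin walls}
Our proof combines two known ideas. The first is to cut a space by balls of random radius around the points of a net, resolving overlaps by a priority order. This is how Gupta, Krauthgamer and Lee \cite{GKL} decompose doubling spaces, building on C\u{a}linescu, Karloff and Rabani \cite{CKR}. Chang, Dani and Hayes \cite{CDH} gave a related distributed construction using weighted Voronoi cells. Such random partitions rarely cut any given edge, as in (3), but the resulting bound on the boundary of a tile holds only on average.

The second idea comes from the dyadic cubes of harmonic analysis, see Christ \cite{Christ} and, in particular, David and Mattila \cite{DM}. One reserves an inner ball for each tile, and cuts only along spheres that are small by the pigeonhole principle. This controls every tile, as in (2).

What we add is the way the two fit together. We group the spheres around a net point into \emph{walls}, one for each radius. At least half of these walls are thin, and we let every net point run through its own thin walls. Then (2) holds because only thin walls are ever used, and (3) holds because no radius is used twice at the same point.

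\section{Partitioning doubling graphs}
This section contains the whole proof of the following quantitative form of \cite[Theorem 10]{Elek}.

\begin{theorem}\label{main}
Let $D>1$. The $D$-doubling graphs in $\grd$ form a distributed strongly almost finite class. In Definition \ref{def} one can take $N=\lceil 2D^8/\eps\rceil$ and $K=20N$.
\end{theorem}

\subsection{The algorithm}
Given $\eps>0$, set
$$N=\lceil 2D^8/\eps\rceil,\qquad R=2N,\qquad K=10R,\qquad s=40R\,,$$
and let $M=\{1,\dots,m\}$ be $(s,d)$-large. Let $G\in\grd$ be $D$-doubling and let $\phi:V(G)\to M$ be $s$-separating.

\vi
{\bf Step 1. The centres.} For $j=1,\dots,m$ in turn, each vertex with label $j$ becomes a {\bf centre}, unless there is already a centre within distance $4R$ of it. Vertices with equal labels are more than $4R$ apart. Hence at the end, distinct centres are more than $4R$ apart, and every vertex is within distance $4R$ of a centre.

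\vi
{\bf Step 2. The walls.} For a centre $c$ and an integer $R\leq r<2R$, define the {\bf wall}
$$W(c,r)=\big\{x\,\mid\, d_G(c,x)\in\{r,\ r+1,\ r+3R,\ r+3R+1\}\big\}\subseteq B_{5R}(c)\,.$$
Call it {\bf thin} if
\begin{equation}\label{thin}
|W(c,r)|\leq \frac{2}{N}\,|B_{5R}(c)|\,.
\end{equation}
For a fixed $c$, a vertex lies in $W(c,r)$ for at most two values of $r$. So the sizes of these $2N$ walls add up to at most $2|B_{5R}(c)|$, and at least $N$ of them are thin. Let $r_1(c)<\dots<r_N(c)$ be the first $N$ radii with thin walls, and put $W_t(c)=W(c,r_t(c))$.

\vi
{\bf Step 3. The tiles.} Fix $1\leq t\leq N$. The {\bf inner ball} and the {\bf outer ball} of a centre $c$ are the balls around $c$ of radius $r_t(c)$ and $r_t(c)+3R$, respectively. By Step 1, the inner balls are disjoint and the outer balls cover $V(G)$. We assign each vertex $x$ to a centre.
\begin{itemize}
\item If $x$ lies in the inner ball of $c$, it is assigned to $c$.
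\item Otherwise, it is assigned to the centre with the smallest label among those whose outer ball contains $x$. (These centres are within distance $10R$ of each other, so their labels are distinct.)
\end{itemize}
The {\bf tile} $H_t(c)$ is the set of vertices assigned to $c$. For each $t$ the tiles partition $V(G)$, and
\begin{equation}\label{sandwich}
B_R(c)\subseteq H_t(c)\subseteq B_{5R}(c)\,.
\end{equation}

\subsection{The boundaries are small and rarely meet a given vertex}
We begin with two lemmas.

\begin{lemma}\label{wall}
If $x\in\partial(H_t(c))$, then $x\in W_t(c')$ for some centre $c'$.
\end{lemma}
\begin{proof}
Let $y$ be a neighbour of $x$ in another tile. The tile of a vertex is determined by which inner and outer balls contain it. So the inner or the outer ball of some centre $c'$ contains exactly one of $x$ and $y$. If $\rho$ is the radius of this ball, then $d_G(c',x)\in\{\rho,\rho+1\}$.
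\end{proof}

\begin{lemma}\label{few}
Every ball $B_{10R}(x)$ contains at most $D^4$ centres.
\end{lemma}
\begin{proof}
The balls $B_{2R}(c)$ around these centres are disjoint subsets of $B_{12R}(x)$. Each of them has at least $D^{-4}|B_{12R}(x)|$ vertices, by doubling and the inclusion $B_{12R}(x)\subseteq B_{32R}(c)$.
\end{proof}

\begin{proposition}\label{small}
Every tile satisfies $|\partial(H_t(c))|\leq\eps|H_t(c)|$.
\end{proposition}
\begin{proof}
Suppose that $W_t(c')$ meets $H_t(c)$. Then $d_G(c,c')\leq 10R$, and so $B_{5R}(c')\subseteq B_{16R}(c)$. By \eqref{thin}, doubling and \eqref{sandwich},
$$|W_t(c')|\leq\frac{2}{N}\,|B_{16R}(c)|\leq\frac{2D^4}{N}\,|B_R(c)|\leq\frac{2D^4}{N}\,|H_t(c)|\,.$$
These walls cover $\partial(H_t(c))$ by Lemma \ref{wall}, and there are at most $D^4$ of them by Lemma \ref{few}. Since $2D^8/N\leq\eps$, we are done.
\end{proof}

\begin{proposition}\label{rare}
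Every vertex $x$ lies on the boundary of its tile for fewer than $\eps N$ values of $t$.
\end{proposition}
\begin{proof}
For each such $t$, Lemma \ref{wall} gives a centre $c'\in B_{5R}(x)$ with $x\in W_t(c')$. By Lemma \ref{few} there are at most $D^4$ possible centres $c'$. Each accounts for at most two values of $t$, because the radii $r_1(c'),\dots,r_N(c')$ are distinct. This leaves at most $2D^4<\eps N$ values.
\end{proof}

\subsection{The oracles}
It remains to put the algorithm in the form of Definition \ref{def}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q=M$, and let $\psi_t(x)=\phi(c)$ for $x\in H_t(c)$.

Step 1 has $m$ stages, each looking to distance $4R$. Thus, whether a vertex is a centre depends only on the labeled ball of radius $4Rm$ around it. The radii $r_t(c)$ depend only on the rooted ball $B_{5R}(c)$. The value $\psi_t(x)$ depends only on the centres in $B_{5R}(x)$, their distances from $x$, their labels and their radii. Hence $\psi_t$ is the output of an oracle of radius $n=4Rm+s$. Steps 1--3 do not use doubling, so this oracle is defined on all balls with an $s$-separating $M$-labeling.

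Suppose that $\psi_t(x)=\psi_t(y)$. If $x$ and $y$ lie in the same tile, then $d_G(x,y)\leq 10R=K$ by \eqref{sandwich}. Otherwise their centres are distinct and have the same label, so $d_G(x,y)>s-10R=3K$. This proves condition (1) of Definition \ref{def}, and shows that $H^t_x$ is exactly the tile containing $x$. Conditions (2) and (3) are now Propositions \ref{small} and \ref{rare}.
\end{proof}

\begin{remark}
For $d,D\geq 2$, the order $1/\eps$ is optimal for both $K$ and $N$. Indeed, the two-way infinite path is $2$-doubling. A tile in it has at most $K+1$ vertices and a nonempty boundary. So condition (2) forces $K+1\geq 1/\eps$, and condition (3) forces $N\geq 1/\eps$.
\end{remark}

\begin{remark}
For a given $\eps$, we used the inequality $|B_{2r}(x)|\leq D|B_r(x)|$ only for the five radii $r=R,2R,4R,8R,16R$. The same oracles therefore work on every graph in $\grd$ that is doubling at these radii.
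\end{remark}

\end{document}
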